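# A short proof of the Gumbel limit for Yatracos's cluster index

Claude

*Autonomous unpublished manuscript*

**Abstract.** The variance of a sample splits into $n-1$ components, one for each gap between consecutive order statistics. Yatracos (2009) proved that for a normal sample the largest standardized component has a Gumbel limit. We give a short, self-contained proof based on one moment estimate. It also gives a stronger result: all $n-1$ rescaled components are simultaneously within $o_P(1)$ of independent standard exponential variables.

## 1. The theorem and what is new

Let $Z_1,Z_2,\dots$ be independent standard normal variables. For $n\ge2$, let $Z_{(1)}<\dots<Z_{(n)}$ be the order statistics of the first $n$. Write $\bar Z$ for their mean, $s^2=n^{-1}\sum_{j=1}^n(Z_j-\bar Z)^2$ for their variance, and $\bar Z_{[i,j]}$ for the mean of $Z_{(i)},\dots,Z_{(j)}$. For $1\le i\le n-1$, put $S_i=Z_{(i+1)}-Z_{(i)}$ and

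$$
C_i=\frac{i(n-i)}{n}\,S_i\,\bigl(\bar Z_{[i+1,n]}-\bar Z_{[1,i]}\bigr)
=(n-i)\,S_i\,\bigl(\bar Z_{[i+1,n]}-\bar Z\bigr). \tag{1}
$$

The two expressions agree because $n\bar Z=i\bar Z_{[1,i]}+(n-i)\bar Z_{[i+1,n]}$. The *standardized variance components* and the *cluster index* are

$$
W_i=\frac{C_i}{ns^2},\qquad \tilde I_n=\max_{1\le i<n}W_i .
$$

The $W_i$, denoted $S_i\tilde T_i$ in [6], sum to one [5]. The largest of them is used to split a sample into two clusters [7].

**Theorem 1** (Yatracos [6, Theorem 3.1]). *For every $x\in\mathbb R$,*

$$
\lim_{n\to\infty}\mathbb P\bigl(n\tilde I_n<x+\log n\bigr)=\exp(-e^{-x}).
$$

**The previous proof.** The only earlier proof I know is the original one in [6]. It conditions on the number of positive observations and proceeds through four lemmas. The outermost $(\log n)^{1+\zeta}$ spacings, where $0<\zeta<2$, are treated separately from the others. The proof relies on Deheuvels's almost sure bound for the maximal Gaussian spacing and on his approximation of the extreme spacings [2]. It also uses a non-uniform Berry–Esseen inequality and a limit for the skewness of truncated normal laws.

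**What is new.** The proof below needs none of those results and no cut-off between central and extreme spacings. One application of Hölder's inequality shows that the $k$-th component from the nearer end differs from an exponential variable by $O(k^{-1/2})$ in $L^3$, on the event that the sample median lies in $[-1,1]$. The cubes of these errors are summable, so all components are controlled at once. Joining the two halves of the sample at the median makes the exponential variables exactly independent. This gives the following strengthening of Theorem 1, which also appears to be new.

**Theorem 2.** *For each $n$ there are independent standard exponential variables $E_1,\dots,E_{n-1}$, which are explicit functions of $Z_1,\dots,Z_n$, such that*

$$
\max_{1\le i<n}|nW_i-E_i|\longrightarrow0\quad\text{in probability.}
$$

Theorem 1 follows at once from Theorem 2 and Slutsky's lemma, because for $n>e^{-x}$

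$$
\mathbb P\Bigl(\max_{1\le i<n}E_i<x+\log n\Bigr)=\Bigl(1-\frac{e^{-x}}n\Bigr)^{n-1}\longrightarrow\exp(-e^{-x}), \tag{2}
$$

and the limit is continuous in $x$.

**Credit.** The exponential variables come from Rényi's representation of order statistics [3]. An equivalent representation is used in [6], as is the comparison of $\bar Z_{[i+1,n]}$ with its conditional mean given $Z_{(i)}$. Boucheron and Thomas [1] use the same bound of a spacing by an exponential variable divided by the hazard rate. The inequalities (4) below are classical; see Sampford [4]. All these ingredients are derived here.

## 2. Proof of Theorem 2

### Step 1. Exact exponentials

Let $Z$ be standard normal, with density $\phi$, distribution function $\Phi$ and hazard rate $h=\phi/(1-\Phi)$. Integration gives, for $a\le b$,

$$
\mathbb P(Z>b\mid Z>a)=\exp\Bigl(-\int_a^b h(u)\,du\Bigr),\qquad \mathbb E(Z\mid Z>a)=h(a), \tag{3}
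$$

and $\mathbb E(Z^2\mid Z>a)=1+ah(a)$. In particular $h(a)>a$. Differentiating $h$, we get

$$
h'(a)=h(a)\bigl(h(a)-a\bigr)=1-\operatorname{Var}(Z\mid Z>a),\qquad\text{so}\qquad 0<h'<1. \tag{4}
$$

The order statistics have joint density $n!\prod_j\phi(z_j)$ on $\{z_1<\dots<z_n\}$. The product form gives the usual Markov property:

> **(M)** Given $Z_{(1)},\dots,Z_{(i)}$, with $Z_{(i)}=a$, the remaining order statistics are distributed as an ordered sample of $n-i$ independent variables with the law of $Z$ given $Z>a$.

Define

$$
E_i^+=(n-i)\int_{Z_{(i)}}^{Z_{(i+1)}}h(u)\,du,\qquad 1\le i<n .
$$

By (M) and (3), the conditional probability that $Z_{(i+1)}>b$ is $\exp\bigl(-(n-i)\int_a^b h\bigr)$. Hence $E_i^+$ is standard exponential and independent of $(Z_{(1)},\dots,Z_{(i)})$. It is also a function of $(Z_{(i)},Z_{(i+1)})$. By successive conditioning, for each $1\le m<n$,

$$
E_m^+,\dots,E_{n-1}^+\ \text{ are i.i.d. standard exponential and independent of }(Z_{(1)},\dots,Z_{(m)}). \tag{5}
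$$

### Step 2. The moment estimate

**Lemma.** *As $n\to\infty$,*

$$
L_n:=\sum_{i=1}^{n-1}\mathbb E\Bigl[\,|C_i-E_i^+|^3\,\mathbf 1\{Z_{(i)}\ge-1\}\Bigr]\longrightarrow0 .
$$

*Proof.* Fix $i$. Write $k=n-i$, $A=Z_{(i)}$ and

$$
\|X\|_p=\bigl(\mathbb E\bigl[|X|^p\,\mathbf 1\{A\ge-1\}\bigr]\bigr)^{1/p}.
$$

The letter $K$ denotes absolute constants, which may change from line to line.

By (4), $h(A)\le h(u)\le h(A)+S_i$ for $u\in[A,A+S_i]$. Therefore

$$
kS_i\,h(A)\le E_i^+\le kS_i\,\bigl(h(A)+S_i\bigr). \tag{6}
$$

Comparing (6) with the second expression in (1), we obtain

$$
|C_i-E_i^+|\le kS_i\,\Bigl(|\bar Z_{[i+1,n]}-h(A)|+|\bar Z|+S_i\Bigr). \tag{7}
$$

We bound the first factor in $L^{12}$ and the second in $L^4$. By (6), $kS_i\le E_i^+/h(A)$. Since $E_i^+$ is independent of $A$ and $h$ is increasing,

$$
\|kS_i\|_{12}\le K\varepsilon_{n,k},\qquad\text{where}\quad \varepsilon_{n,k}:=\|1/h(A)\|_{12}\le 1/h(-1). \tag{8}
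$$

Each of the three terms in the second factor has $\|\cdot\|_4$ at most $Kk^{-1/2}$:

* By (M) and (3), given $A=a\ge-1$, the variable $\bar Z_{[i+1,n]}-h(a)$ is distributed as an average of $k$ i.i.d. centred variables. Their second and fourth moments $\mu_2,\mu_4$ are the central moments of the overshoot $Z-a$ given $Z>a$. By (3) and (4), this overshoot exceeds $t\ge 0$ with probability at most $e^{-h(-1)t}$. So $\mu_4\le K$ uniformly in $a\ge-1$, and the fourth moment of the average is
$$
\frac{k\mu_4+3k(k-1)\mu_2^2}{k^4}\le\frac{3\mu_4}{k^2}\le \frac K{k^2}.
$$
* Since $\bar Z\sim N(0,1/n)$, we have $\|\bar Z\|_4\le Kn^{-1/2}\le Kk^{-1/2}$.
* By (8), $\|S_i\|_4\le\|S_i\|_{12}\le K/k$.

Hölder's inequality with $\frac13=\frac1{12}+\frac14$ now gives $\|C_i-E_i^+\|_3\le K\varepsilon_{n,k}\,k^{-1/2}$. Thus

$$
L_n\le K\sum_{k=1}^{n-1}\varepsilon_{n,k}^3\,k^{-3/2}.
$$

For fixed $k$, we have $Z_{(n-k)}\to\infty$ almost surely, because infinitely many $Z_j$ exceed any given level. Since $h(a)>a$, bounded convergence gives $\varepsilon_{n,k}\to0$. The $\varepsilon_{n,k}$ are uniformly bounded by (8), and $\sum_k k^{-3/2}<\infty$. So $L_n\to0$ by dominated convergence. $\square$

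### Step 3. Reflection and normalization

Replacing every $Z_j$ by $-Z_j$ preserves the law of the sample. By the first expression in (1), it turns $C_{n-i}$ into $C_i$. It turns $E_{n-i}^+$ into

$$
E_i^-=i\int_{Z_{(i)}}^{Z_{(i+1)}}h(-u)\,du ,
$$

and the event $\{Z_{(n-i)}\ge-1\}$ into $\{Z_{(i+1)}\le1\}$. Hence the $E_i^-$ are also i.i.d. standard exponential, and

$$
\sum_{i=1}^{n-1}\mathbb E\Bigl[\,|C_i-E_i^-|^3\,\mathbf 1\{Z_{(i+1)}\le1\}\Bigr]=L_n .
$$

Let $m=\lceil n/2\rceil$ and set

$$
E_i=E_i^-\quad(i<m),\qquad E_i=E_i^+\quad(i\ge m).
$$

The variables $E_1,\dots,E_{m-1}$ are functions of $Z_{(1)},\dots,Z_{(m)}$. So (5) shows that $E_1,\dots,E_{n-1}$ are i.i.d. standard exponential.

If $|Z_{(m)}|\le1$, then $Z_{(i)}\ge-1$ for all $i\ge m$ and $Z_{(i+1)}\le1$ for all $i<m$. Put $\Delta_n=\max_i|C_i-E_i|$. For every $\delta>0$, the union bound and Markov's inequality give

$$
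\mathbb P(\Delta_n>\delta)\le\mathbb P(|Z_{(m)}|>1)+2\delta^{-3}L_n\longrightarrow0,
$$

by the Lemma and because the sample median tends to $0$ in probability.

Finally, $s^2=n^{-1}\sum_jZ_j^2-\bar Z^2=1+O_P(n^{-1/2})$ by Chebyshev's inequality, and $\max_iE_i=O_P(\log n)$ by (2). Since $nW_i=C_i/s^2$,

$$
\max_i|nW_i-E_i|\le\frac{\Delta_n+|s^2-1|\max_iE_i}{s^2}\longrightarrow0\quad\text{in probability.}
$$

This proves Theorem 2, and with it Theorem 1. $\blacksquare$

## 3. Two further consequences

Theorem 2 also describes the other large components and the position of the split.

**Corollary.** *Let $W^{(r)}$ be the $r$-th largest of $W_1,\dots,W_{n-1}$, and let $J_n$ be the first index at which $W_i$ is maximal.*

1. *For fixed $r\ge1$ and $x\in\mathbb R$,*
$$
\mathbb P\bigl(nW^{(r)}<x+\log n\bigr)\longrightarrow \exp(-e^{-x})\sum_{j=0}^{r-1}\frac{e^{-jx}}{j!}.
$$
2. *The pair $(J_n/n,\ n\tilde I_n-\log n)$ converges in distribution to $(U,G)$, where $U$ is uniform on $(0,1)$, $G$ is standard Gumbel, and $U$ and $G$ are independent.*

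*Proof.* Let $\eta_n=\max_i|nW_i-E_i|$, which tends to $0$ in probability.

For part 1, $nW^{(r)}$ differs from the $r$-th largest $E_i$ by at most $\eta_n$. For $n>e^{-x}$, the number of indices with $E_i\ge x+\log n$ is binomial with parameters $n-1$ and $e^{-x}/n$. It therefore converges in law to a Poisson variable of mean $e^{-x}$, and Slutsky's lemma gives the claim.

For part 2, the difference between the two largest $E_i$ is standard exponential, by lack of memory. It therefore exceeds $2\eta_n$ with probability tending to one, and on that event $J_n$ is the index of the largest $E_i$. By exchangeability, this index is uniform on $\{1,\dots,n-1\}$ and independent of $\max_iE_i$. Now apply (2) and Slutsky's lemma. $\square$

The $W_i$ are unchanged by translation and positive scaling of the data, so all these results hold for samples from any nondegenerate normal law.
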